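\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\ssat}{\mathit{s}\text{-}\mathit{sat}}

\begin{document}

\title{\bf Sparse Saturated Subgraphs of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sat(Q_n,Q_m)$ be the least number of edges in a maximal $Q_m$-free subgraph of the hypercube $Q_n$, and let $\ssat(Q_n,Q_m)$ be the corresponding semi-saturation number. We prove that both are $\Theta(m2^n)$, with absolute constants, for all $n\ge m\ge2$. The best previous upper bounds were quadratic in $m$. For fixed $m$ and large $n$, we show that both lie between $(\frac32+\sqrt2-o(1))(m-1)2^n$ and $(3m+O(\log m))2^n$. These bounds are within $3\%$ of each other when $m$ is large. We also prove that $\ssat(Q_n,Q_2)\sim3\cdot2^n$ and $\ssat(Q_n,Q_3)\sim6\cdot2^n$, and that $\sat(Q_n,Q_2)$ is asymptotically larger than $\ssat(Q_n,Q_2)$, which answers a question of Johnson and Pinto.
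\end{abstract}

\section{Introduction}

Let $H$ and $F$ be graphs. A spanning subgraph $G$ of $H$ is \emph{$(H,F)$-semi-saturated} if each edge of $E(H)\setminus E(G)$, when added to $G$, lies in a copy of $F$. If in addition $G$ is $F$-free, it is \emph{$(H,F)$-saturated}. The least numbers of edges in such graphs are written $\ssat(H,F)$ and $\sat(H,F)$ respectively, so that
\[\ssat(H,F)\le\sat(H,F).\]

For $H=K_n$ these parameters go back to Erd\H{o}s, Hajnal and Moon \cite{ehm}, and the survey \cite{survey} describes the large literature. Our subject is the case where $H=Q_n$ and $F=Q_m$ are hypercubes.

Choi and Guan \cite{cg} showed that $\sat(Q_n,Q_2)\le(\frac14+o(1))e(Q_n)$. The main theorem of Johnson and Pinto \cite{jp} states that $\sat(Q_n,Q_m)=o(e(Q_n))$ for each fixed $m$. They also proved that $\sat(Q_n,Q_2)<10\cdot2^n$ and that
\[\Big(\frac{m+1}2-o(1)\Big)2^n\le\ssat(Q_n,Q_m)<\Big(m^2+\frac m2\Big)2^n.\]
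The strongest general bounds that we know of are those of Morrison, Noel and Scott \cite{mns}: for fixed $m$,
\[(m-1-o(1))2^n\le\ssat(Q_n,Q_m)\le\sat(Q_n,Q_m)\le(72m^2+o(1))2^n.\]
This leaves a gap of order $m$ for both parameters. Our main result, proved in Section \ref{linear}, closes this gap. It does not require $m$ to be fixed.

\begin{theorem}\label{main}
For all $n\ge m\ge2$,
\[\frac{m-1}2\,2^n\le\ssat(Q_n,Q_m)\le\sat(Q_n,Q_m)<42m\,2^n.\]
\end{theorem}

In the remaining results $m$ is fixed and $n\to\infty$. In Section \ref{codes} we reduce the constant in the upper bound.

\begin{theorem}\label{upper}
There is an absolute constant $K$ such that, for each $m\ge2$,
\begin{align*}
\ssat(Q_n,Q_m)&\le\big(3(m-1)+o(1)\big)2^n,\\
\sat(Q_n,Q_m)&\le\big(\min\{6(m-1),\,3m+K\log m\}+o(1)\big)2^n.
\end{align*}
\end{theorem}

In Section \ref{lower} we show that the constant $3$ is close to best possible.

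\begin{theorem}\label{lowerthm}
For each $m\ge2$ we have $\ssat(Q_n,Q_m)\ge(c_m-o(1))2^n$, where
\[c_m=\frac32(m-1)+\min_{k\in\{1,2,\dots\}}\Big(k+\frac{(m-1)^2}{2k}\Big)\ge\Big(\frac32+\sqrt2\Big)(m-1).\]
\end{theorem}

Here $\frac32+\sqrt2=2.914\ldots$. Since $c_2=3$ and $c_3=6$, the bounds meet in the first two cases.

\begin{corollary}\label{exact}
$\ssat(Q_n,Q_2)=(3+o(1))2^n$ and $\ssat(Q_n,Q_3)=(6+o(1))2^n$.
\end{corollary}

Johnson and Pinto \cite[Question 2]{jp} asked whether $\sat(Q_n,Q_2)$ and $\ssat(Q_n,Q_2)$ are equal for large $n$ and, if not, whether they differ asymptotically. Together with Corollary \ref{exact}, the next theorem shows that they do differ asymptotically.

\begin{theorem}\label{square}
$(1+2\sqrt2-o(1))2^n\le\sat(Q_n,Q_2)\le(\frac92+o(1))2^n$.
\end{theorem}

Theorem \ref{upper} relies on the existence of asymptotically perfect covering codes of every fixed radius, which we quote from a recent preprint of Liu \cite{liu}. The other results above are independent of that preprint. We do not obtain the exact leading constant beyond Corollary \ref{exact}, and Section \ref{questions} discusses what is left.

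Our constructions build on those of \cite{jp} and \cite{mns}. From these papers we take the division of the coordinates into blocks carrying codes, the use of parity to destroy squares, the isolation of vertices that are special in two blocks, and the final greedy step. Both papers use at least $m$ blocks, each with a code of radius one, and this is the source of the factor $m^2$. We use two or three blocks, each partitioned into cells of radius about $m$.

\section{Preliminaries}

The vertex set of $Q_n$ is $\mathbb F_2^n$, and an edge \emph{in direction $i$} joins $x$ to $x+e_i$. Every copy of $Q_m$ in $Q_n$ is a \emph{subcube}, obtained by letting $m$ coordinates vary and fixing the rest. A \emph{subcube of a graph} $G\subseteq Q_n$ is a subcube all of whose edges belong to $G$; single vertices are allowed. We write $[x,z]$ for the smallest subcube containing $x$ and $z$. The \emph{weight} $|f|$ of an edge $f$ is the number of $1$'s in its lower endpoint. The \emph{density} of $A\subseteq V(Q_n)$ is $|A|/2^n$. Logarithms are natural, and throughout the paper
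\[R=m-1.\]

When the coordinates are divided into \emph{blocks} of sizes $n_1,\dots,n_p$, we write a vertex as $(x_1|\dots|x_p)$ and call $x_k\in V(Q_{n_k})$ its $k$th \emph{part}. An edge lies \emph{along} the block that contains its direction. Suppose that $A_k\subseteq V(Q_{n_k})$ has density $\delta_k$ for each $k$, and let $A$ be the set of vertices with $x_k\in A_k$ for some $k$. An edge that is not along block $k$ has the same $k$th part at both ends. Hence the number of edges of $Q_n$ meeting $A$ is at most
\begin{equation}\label{count}
\sum_{k=1}^p\delta_k\Big(n_k+\frac{n-n_k}2\Big)2^n=\sum_{k=1}^p\frac{\delta_k(n+n_k)}2\,2^n.
\end{equation}

We say that $G_0\subseteq Q_n$ is \emph{saturated off $A$} if it is $Q_m$-free, all its edges meet $A$, and adding any edge of $Q_n$ that avoids $A$ creates a $Q_m$. Any maximal $Q_m$-free graph containing such a $G_0$ is $(Q_n,Q_m)$-saturated, and all of its edges meet $A$. So if $A$ is as above, then \eqref{count} is an upper bound for $\sat(Q_n,Q_m)$.

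An \emph{$r$-partition} of $Q_n$ is a partition of the vertices into \emph{cells}, each with a chosen \emph{centre}, with the following property: if $x$ lies in the cell with centre $z$, then $d(x,z)\le r$ and $[x,z]$ is contained in that cell. We call $\rho(x)=d(x,z)$ the \emph{depth} of $x$. A vertex is \emph{outer} if its depth is $r$, and \emph{inner} otherwise. We use two simple facts repeatedly.
\begin{enumerate}
\item[(P1)] If $x$ is outer, then $[x,z]$ has dimension $r$ and all its other vertices are inner.
\item[(P2)] A $p$-dimensional subcube contained in a cell has a vertex of depth at least $p$. In particular, every edge within a cell has an inner endpoint.
\end{enumerate}

Cells arise from any ordered set $Z\subseteq V(Q_n)$, by assigning each vertex within distance $r$ of $Z$ to the first of its nearest points in $Z$. To see this, suppose that $x$ is assigned to $z$ and that $y\in[x,z]$. For every $z'\in Z$,
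\[d(y,z')\ge d(x,z')-d(x,y)\ge d(x,z)-d(x,y)=d(y,z).\]
Equality requires $z'$ to be a nearest point to $x$, so $y$ is also assigned to $z$. We call these the \emph{Voronoi cells} of $Z$.

Let $V(n,r)=\sum_{k\le r}\binom nk$. Since $\binom n{k-1}=\frac k{n-k+1}\binom nk$, for $1\le r\le n$ we have
\begin{equation}\label{balls}
V(n,r-1)\le\frac r{n-r+1}V(n,r).
\end{equation}

The following theorem on covering codes is used only in Section \ref{codes}. The case $r=1$ is due to Kabatiansky and Pan\-chen\-ko \cite{kp}. The general case is \cite[Theorem 1.2]{liu}, where independent proofs are also cited.

\begin{theorem}[\cite{kp,liu}]\label{cover}
Fix $r\ge1$. As $n\to\infty$, there are sets $Z\subseteq V(Q_n)$ of size $(1+o(1))2^n/V(n,r)$ such that every vertex is within distance $r$ of $Z$.
\end{theorem}

By \eqref{balls}, the Voronoi cells of such a set form an $r$-partition whose inner vertices have density at most $(1+o(1))r/n$. We call this a \emph{near-perfect} $r$-partition.

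\section{Linear bound on $\sat(Q_n,Q_m)$}\label{linear}

The proof of Theorem \ref{main} has two parts. We first find $r$-partitions with few inner vertices, and then combine three of them into a graph that is saturated off a small set.

For the first part we choose centres at random and deal with the uncovered vertices recursively in a second block. Krivelevich, Sudakov and Vu \cite{ksv} used this recursion for covering codes, and Pikhurko \cite{pikhurko} used a similar one for Tur\'an systems. We count inner vertices rather than centres, so shrinking the block by a constant factor costs only a constant factor, whatever the radius.

\begin{lemma}\label{partition}
For all $n,r\ge1$, there is an $r$-partition of $Q_n$ whose inner vertices have density at most $7r/n$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n\le7r$, take every cell to be a single vertex. Otherwise put $n_2=\lceil n/4\rceil$ and $n_1=n-n_2$, so that $n_1-r+1>3n/4-r>17n/28$. By induction, $Q_{n_2}$ has an $r$-partition whose inner vertices have density at most $28r/n$.

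Put each vertex of $Q_{n_1}$ into $Z$ independently with probability $3/V(n_1,r)$. Let $U$ be the set of vertices of $Q_{n_1}$ that are not within distance $r$ of $Z$. Partition $Q_n$ into cells of two kinds:
\begin{itemize}
\item the sets $C\times\{y\}$, where $C$ is a Voronoi cell of $Z$ and $y\in V(Q_{n_2})$;
\item the sets $\{x\}\times C$, where $x\in U$ and $C$ is a cell of $Q_{n_2}$.
\end{itemize}
With the obvious centres, this is an $r$-partition.

By \eqref{balls}, a vertex of $Q_{n_1}$ is within distance $r-1$ of $Z$ with probability at most $3r/(n_1-r+1)<5r/n$. It lies in $U$ with probability at most $e^{-3}$. So the expected density of inner vertices is at most $(5+28e^{-3})r/n<7r/n$, and some choice of $Z$ is as required.
\end{proof}

For the second part, consider an edge along one block. By (P1), a cell in a different block supplies the $R$ further directions needed to complete a $Q_m$. If one block did this for every edge, the graph would already contain large subcubes. We therefore share the edges along each block between the other two blocks, according to parity.

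\begin{lemma}\label{three}
Let $n=n_1+n_2+n_3$, and fix an $R$-partition of each $Q_{n_k}$. Let $A$ be the set of vertices of $Q_n$ with at least one inner part. Then some $G_0\subseteq Q_n$ is saturated off $A$.
\end{lemma}

\begin{proof}
We index the blocks modulo $3$, and put $\varepsilon(l+1,l)=0$ and $\varepsilon(l+2,l)=1$. A vertex has \emph{type $k$} if its $k$th part is inner and its other two parts are outer. For each $k$, we put into $G_0$:
\begin{enumerate}
\item[(a)] every edge along block $k$ whose endpoints have their $k$th parts in the same cell and their other parts outer;
\item[(b)] every edge $f$ along a block $l\ne k$ whose endpoints both have type $k$ and which satisfies
\[|f|+R-\rho(x_k)\equiv\varepsilon(k,l)\pmod2,\]
where $x_k$ is the common $k$th part of the endpoints.
\end{enumerate}
Each of these edges has an endpoint of type $k$, so it meets $A$. Vertices with two or more inner parts are isolated.

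Let $f$ be an edge avoiding $A$, along block $l$. Choose $k\ne l$ with $\varepsilon(k,l)\equiv|f|\pmod 2$. Let $x_k$ be the $k$th part of the endpoints of $f$, and let $z$ be the centre of its cell. Letting the $k$th part range over $[x_k,z]$ gives an $m$-dimensional subcube containing $f$. Its edges along block $k$ are present by (a). Any remaining edge $f'\ne f$ is a translate of $f$ whose $k$th part is inner, of depth $\rho$ say. Then $|f'|\equiv|f|+R-\rho\pmod2$, so $f'$ is present by (b). Thus adding $f$ creates a $Q_m$.

Now suppose that $P=P_1\times P_2\times P_3$ is an $m$-dimensional subcube of $G_0$. Since $P$ meets $A$ and has no isolated vertex, exactly one factor $P_k$ contains an inner vertex. All edges of $P$ were therefore added by the rules for this value of $k$. In particular, $P_k$ lies in a single cell. Let $q=m-\dim P_k$.

If $q=0$, then (P2) gives a vertex of depth at least $R+1$, which is impossible. If $q=1$, then every vertex of $P_k$ is inner by (b), and this contradicts (P2) because $\dim P_k=R$. If $q\ge2$, then $P$ contains a square with constant $k$th part. Opposite edges of this square have the same direction and weights of different parity, so they cannot both satisfy (b). Hence $G_0$ is $Q_m$-free.
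\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a semi-saturated graph, each vertex either has degree $n$ or is an endpoint of a missing edge. In both cases its degree is at least $m-1$, which gives the lower bound.

The upper bound is trivial if $n<3m$, since $e(Q_n)=n2^{n-1}$. Otherwise take $n_1,n_2,n_3\ge m$ with sum $n$ and differing by at most one. Then
\[n\sum_k\frac1{n_k}=9+\sum_{k<l}\frac{(n_k-n_l)^2}{n_kn_l}\le9+\frac2{m^2}.\]
By Lemmas \ref{partition} and \ref{three} and the bound \eqref{count},
\[\frac{\sat(Q_n,Q_m)}{2^n}\le\frac{7R}2\sum_k\frac{n+n_k}{n_k}\le42R+\frac{7R}{m^2}<42m.\qedhere\]
\end{proof}

\section{Constructions from near-perfect codes}\label{codes}

In this section we prove Theorem \ref{upper} and the upper bounds in Corollary \ref{exact} and Theorem \ref{square}. Using near-perfect partitions of three almost equal blocks in Lemma \ref{three}, we see at once from \eqref{count} that
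\[\sat(Q_n,Q_m)\le(6R+o(1))2^n.\]

\subsection{Semi-saturation}

\begin{lemma}\label{semi}
If $p$ and $r$ are positive integers with $(p-1)r=R$, then
\[\ssat(Q_n,Q_m)\le\Big(\frac{rp(p+1)}2+o(1)\Big)2^n.\]
\end{lemma}

\begin{proof}
Take $p$ almost equal blocks, each with a near-perfect $r$-partition. Let $G$ consist of all edges that meet the set $A$ of vertices with an inner part. By \eqref{count}, $G$ has at most the stated number of edges.

Let $f\notin E(G)$. In each of the $p-1$ blocks not containing the direction of $f$, let the part vary over the subcube given by (P1). We obtain an $m$-dimensional subcube in which only the endpoints of $f$ lie outside $A$. All its edges other than $f$ belong to $G$.
\end{proof}

The choice $p=2$, $r=R$ gives the first bound in Theorem \ref{upper}. The choice $r=1$, $p=m$ is the construction of \cite{jp} with the codes of \cite{kp} in place of Hamming codes. For $m=2$ and $m=3$ it gives the upper bounds in Corollary \ref{exact}, using only the case $r=1$ of Theorem \ref{cover}.

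\subsection{Improved bound for squares}

When $m=2$, the greedy step adds very few edges of the kind that rule (b) rejects.

\begin{proof}[Proof of the upper bound in Theorem \ref{square}]
Construct $G_0$ as in Lemma \ref{three}, from near-perfect $1$-partitions of three almost equal blocks. Let $G\supseteq G_0$ be a maximal $Q_2$-free graph, so that every edge of $G$ meets $A$.

There are $O(2^n/n^2)$ vertices with two or more inner parts, and they meet $o(2^n)$ edges. For each $k$, at most $(1+o(1))2^n$ edges along block $k$ have an endpoint with inner $k$th part. Every other edge of $G$ joins two vertices of the same type $k$, along a block other than $k$. Call such edges \emph{lateral}. Rule (b) accepts only one parity, so for each $k$ it puts at most $(\frac12+o(1))2^n$ lateral edges into $G_0$.

It remains to show that there are $o(2^n)$ lateral edges in $E(G)\setminus E(G_0)$. Let $q(v)$ be the number of these at a vertex $v$ of type $k$, and suppose that two of them have directions $i$ and $j$. Both fail the parity condition in (b), so the edges opposite them in the square that they span satisfy it. As $G$ is $Q_2$-free, $v+e_i+e_j$ cannot have type $k$, and so it has at least two inner parts. Hence
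\[\sum_v\binom{q(v)}2\le\binom n2\,O(2^n/n^2)=O(2^n).\]
The sum is over $O(2^n/n)$ vertices, so $\sum_vq(v)=O(2^n/\sqrt n)$ by the Cauchy--Schwarz inequality. Altogether $e(G)\le(3+\frac32+o(1))2^n$.
\end{proof}

\subsection{Improved bound for large $m$}

We now show that for large $m$ the two-block construction of Lemma \ref{semi} can be made $Q_m$-free at little cost. The idea is to give a typical vertex slightly more than $R$ directions in each block. Edges along the other block are coloured by weight modulo $L$, and each colour uses its own selection of $R$ of these directions.

Fix $L\ge2$. The \emph{colour} of an edge $f$ is $|f|\bmod L$. The edges of a $k$-dimensional subcube receive $k$ \emph{consecutive} colours $c,c+1,\dots,c+k-1$, with repetitions if $k>L$.

A \emph{frame} on $Q_s$ consists of a set $A\subseteq V(Q_s)$, a graph $F\subseteq Q_s$ all of whose edges meet $A$, and sets $C(y)\subseteq\mathbb Z_L$ for $y\in V(Q_s)$, with $C(y)=\emptyset$ for $y\notin A$. These must satisfy two conditions.
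\begin{enumerate}
\item[(F1)] For each $x\notin A$ and $c\in\mathbb Z_L$, some $R$-dimensional subcube of $F$ contains $x$ and has $c\in C(y)$ for all its other vertices $y$.
\item[(F2)] If $P$ is a subcube of $F$ and the sets $C(y)$, $y\in P$, have $k\ge0$ consecutive colours in common, then $\dim P+k\le R$.
\end{enumerate}

\begin{lemma}\label{glue}
Let $(A_1,F_1,C_1)$ and $(A_2,F_2,C_2)$ be frames on $Q_{n_1}$ and $Q_{n_2}$. Then some $G_0\subseteq Q_{n_1+n_2}$ is saturated off $\{(x_1|x_2):x_1\in A_1\text{ or }x_2\in A_2\}$.
\end{lemma}

\begin{proof}
Let $f$ be an edge of $Q_{n_1}$. We put the edge $(f|x_2)$ into $G_0$ if
\begin{enumerate}
\item[(i)] $f\in E(F_1)$ and $x_2\notin A_2$, or
\item[(ii)] $f$ avoids $A_1$ and its colour lies in $C_2(x_2)$.
\end{enumerate}
Edges along the second block are treated symmetrically. Every edge of $G_0$ meets the given set, and the vertices of $A_1\times A_2$ are isolated.

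Suppose that $f$ avoids $A_1$ and that $x_2\notin A_2$. Apply (F1) to $x_2$ and the colour of $f$, obtaining a subcube $P$. All edges of $f\times P$ other than $(f|x_2)$ lie in $G_0$, so adding this edge creates a $Q_m$. The same holds for edges along the second block.

Finally, let $P_1\times P_2$ be a subcube of $G_0$ of positive dimension. We may assume that $P_1$ meets $A_1$, and then $P_2$ avoids $A_2$. The edges along the first block must come from (i), and those along the second block from (ii). So $P_1$ is a subcube of $F_1$, and every colour appearing in $P_2$ lies in $C_1(y)$ for all $y\in P_1$. By (F2), $\dim P_1+\dim P_2\le R$.
\end{proof}

\begin{lemma}\label{frame}
For every sufficiently large $m$ there is an $L$ such that, for all sufficiently large $s$, there is a frame on $Q_s$ in which $A$ has density at most $(m+O(\log m))/s$. The implied constant is absolute.
\end{lemma}

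Apply these two lemmas with $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. By \eqref{count}, for large $m$ we get
\[\sat(Q_n,Q_m)\le(3m+O(\log m)+o(1))2^n.\]
The finitely many remaining values of $m$ are covered by increasing $K$. So Lemma \ref{frame} completes the proof of Theorem \ref{upper}.

To prove it, we lift a near-perfect partition of a cube of bounded dimension by means of parities and syndromes. Lifts of this kind are standard for covering codes; see for instance \cite{liu}. Ours is chosen so that a vertex two or more steps into a cell determines which steps were taken.

\begin{proof}[Proof of Lemma \ref{frame}]
Put
\[t=\lceil300\log m\rceil,\qquad d=R+t,\qquad L=2\lfloor2d/(3t)\rfloor.\]
Then $d/L=(\frac34+o(1))t$ as $m\to\infty$, and for large $m$ we have $2\le L\le R-3$.

\medskip\noindent\textbf{Step 1: a partition of a small cube.}
Let $M\ge d$ be a multiple of $L$. Call a $d$-subset of $\{1,\dots,M\}$ \emph{balanced} if it has more than $t/2$ and at most $t$ elements in each residue class modulo $L$. For a random $d$-subset, the number $X$ of elements in a given class is hypergeometric with mean $\mu=d/L$. The Chernoff bound \cite[Corollary 2.3 and Theorem 2.10]{jlr} gives $\mathbb P(|X-\mu|\ge\mu/4)\le2e^{-\mu/48}$. So for large $m$, the proportion of $d$-subsets that are not balanced is at most $2Le^{-\mu/48}\le m^{-3}$.

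Take a near-perfect $d$-partition of $Q_M$. For $w\in V(Q_M)$, let $D(w)$ be the set of coordinates in which $w$ differs from the centre of its cell. There are $(1+o(1))2^M/V(M,d)$ centres as $M\to\infty$. We can therefore fix $M_0\ge\max\{Lm,d+4\}$ such that the following hold for all multiples $M\ge M_0$ of $L$:
\begin{itemize}
\item the inner vertices have density at most $(d+1)/M$;
\item the vertices $w$ for which $D(w)$ is a balanced $d$-set have density at least $1-2m^{-3}$.
\end{itemize}

Given a large $s$, choose $N=2^\nu$ with $2M_0\le s/N<4M_0$. Let $M$ be the largest multiple of $L$ with $MN\le(1-1/m)s$. Then
\[M_0\le M\le4M_0\qquad\text{and}\qquad s/m\le s-MN\le2s/m.\]
In particular $M$ stays bounded and $N\to\infty$ as $s\to\infty$.

\medskip\noindent\textbf{Step 2: lifting to $Q_{MN}$.}
Divide the coordinates of $Q_{MN}$ into $M$ \emph{segments}, and index the coordinates of each segment by the elements of $\mathbb F_2^\nu$. For a vertex $x$, let $\pi(x)\in V(Q_M)$ record the parity of the number of $1$'s in each segment. Let the \emph{syndrome} $\sigma_j(x)\in\mathbb F_2^\nu$ be the sum of the indices of the $1$'s in segment $j$. For uniformly random $x$, the variables $\pi(x),\sigma_1(x),\dots,\sigma_M(x)$ are independent and uniform. The \emph{level} of $x$ is $d-|D(\pi(x))|$.

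For $x$ of level $0$, write $E(x)=D(\pi(x))$ and $\sigma^*(x)=\sum_{j\notin E(x)}\sigma_j(x)$. We call $x$ \emph{good} if $E(x)$ is balanced and no two or four entries of the list
\begin{equation}\label{list}
\sigma_1(x),\dots,\sigma_M(x),\sigma^*(x)
\end{equation}
sum to zero. In particular, the entries are then distinct. Since $M-d\ge4$, each of these sums vanishes with probability $1/N$ given $\pi(x)$. So for large $s$, the good vertices have density at least $1-3m^{-3}$.

Let $x$ be good and let $j\in E(x)$. There is exactly one coordinate in segment $j$ whose flip changes $\sigma_j$ to $\sigma^*(x)$. For $I\subseteq E(x)$, let $x^I$ be the result of making this flip for every $j\in I$. Then $\pi(x^I)$ is in the same cell as $\pi(x)$, and $D(\pi(x^I))=E(x)\setminus I$, so $x^I$ has level $|I|$. The key property is:
\begin{enumerate}
\item[$(*)$] If $|I|\ge2$, the syndromes of $x^I$ indexed by $I$ are equal, and there are no other coincidences among its syndromes. Hence the vertex $x^I$ determines $I$ and $E(x)$.
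\end{enumerate}

Let $A'$ be the set of all $x^I$ with $x$ good and $1\le|I|\le R$. Let $F'$ consist of the edges from $x^I$ to $x^{I\cup\{j\}}$, where $x$ is good, $|I|<R$ and $j\in E(x)\setminus I$. Define
\[\kappa(x,j)=\sum_{i\in E(x)\setminus\{j\}}i\pmod L,\qquad C'(x^I)=\mathbb Z_L\setminus\{\kappa(x,j):j\in I\}\]
for $x^I\in A'$, and put $C'(y)=\emptyset$ for $y\notin A'$. This is well defined. For $|I|\ge2$ this follows from $(*)$, and for $I=\{j\}$ it holds because $E(x)\setminus\{j\}=D(\pi(x^I))$.

For good $x$ and $c\in\mathbb Z_L$, let $K_c(x)=\{j\in E(x):\kappa(x,j)=c\}$. These sets are the $L$ residue classes of $E(x)$, so
\[(t+1)/2\le|K_c(x)|\le t.\]
In particular, $E(x)\setminus K_c(x)$ has a subset $S$ of size $R$. The subcube $\{x^I:I\subseteq S\}$ shows that (F1) holds at $x$ for the colour $c$.

\begin{claim}\label{free}
$F'$ and $C'$ satisfy \textup{(F2)}.
\end{claim}

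We postpone the proof of the claim and first finish the construction.

A vertex $y\in A'$ of level $1$ has $\pi(y)$ inner and satisfies $\sum_{j\notin D(\pi(y))}\sigma_j(y)=0$. Such vertices have density at most $(d+1)/(MN)$. A vertex $x^I$ with $|I|\ge2$ satisfies two independent linear equations in its syndromes, determined by $I$ and $\pi(x^I)$. Such vertices have density at most $2^M/N^2$. So for large $s$, the density of $A'$ is at most $(d+2)/(MN)$.

\medskip\noindent\textbf{Step 3: the remaining vertices.}
Let $U$ be the set of vertices of $Q_{MN}$ that are neither good nor in $A'$. It has density at most $3m^{-3}$, and no edge of $F'$ meets it. Divide the last $s-MN$ coordinates of $Q_s$ into two blocks, numbered $0$ and $1$, each of size at least $s/(3m)$. Give each block an $R$-partition from Lemma \ref{partition}, and write vertices of $Q_s$ as $(x|y_0|y_1)$.

Over $x\notin U$ we copy Step 2. That is, $(x|y_0|y_1)\in A$ exactly when $x\in A'$, its colour set is $C'(x)$, and $F$ contains $(f|y_0|y_1)$ for every $f\in E(F')$.

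Over $x\in U$, we put $(x|y_0|y_1)$ into $A$ if $y_0$ or $y_1$ is inner. If only $y_i$ is inner, its colour set consists of all colours of parity $i$, which makes sense as $L$ is even. If both are inner, its colour set is empty. We put into $F$ each edge along block $i$ that lies over $U$, stays within a cell of block $i$, and has $y_{1-i}$ outer.

Every edge of $F$ meets $A$. Condition (F1) holds over $U$ by (P1), and elsewhere by Step 2. A subcube of $F$ that does not lie over $U$ is a copy of a subcube of $F'$, so it satisfies (F2) by Claim \ref{free}.

Now let $P$ be a subcube of $F$ lying over a vertex of $U$. No colour set there contains two consecutive colours, so $k\le1$ in (F2), and we may assume $\dim P\ge1$. If $P$ has an edge along block $i$, then it has a vertex with $y_i$ inner, and so it has no edge along block $1-i$. Thus $P$ lies in one cell of block $i$, with $y_{1-i}$ fixed and outer. By (P2), $\dim P\le R$. If $k=1$, then $y_i$ is inner throughout $P$, and $\dim P\le R-1$. So (F2) holds, and we have a frame.

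Finally, the density of $A$ is at most
\[\frac{d+2}{(1-2/m)s}+3m^{-3}\cdot2\cdot\frac{7R}{s/(3m)}=\frac{m+O(\log m)}s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Claim \ref{free}]
Let $P$ and $k$ be as in (F2). No set $C'(y)$ is all of $\mathbb Z_L$, so $k\le L-1$. As $L+3\le R$, we may assume that $\dim P\ge5$. Every vertex of $P$ is then good or in $A'$, and $\pi(P)$ lies in a single cell.

Let $v=x^I$ be a vertex of $P$ of the largest level. The edges of $F'$ at a good vertex $w$ lie in distinct segments of $E(w)$, and flipping two of their directions gives a vertex of level $2$. It follows that $|I|\ge2$. Every edge of $P$ at $v$ leads to a lower level, so by $(*)$ every direction of $P$ lies in a segment indexed by $I$.

We show that these directions lie in distinct segments. Suppose first that $|I|\ge3$ and that segment $j$ contains two of them. Flipping both in $v$ changes $\sigma_j$, but leaves $\pi$ and the other syndromes unchanged. The resulting vertex lies in $A'$ and has level $|I|$, yet some value occurs exactly $|I|-1\ge2$ times among its syndromes. This contradicts $(*)$.

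Suppose next that $|I|=2$. Since $\dim P\ge5$, some segment $j\in I$ contains three directions of $P$. Flipping even subsets of these in $v$ gives four vertices of level $2$. Their values of $\sigma_j$ are distinct and sum to zero. Their other syndromes are those of $v$, which are distinct entries of the list \eqref{list}. By $(*)$, each of the four values of $\sigma_j$ equals one of these entries. This contradicts the goodness of $x$.

So the directions do lie in distinct segments of $I$, and the vertex of $P$ opposite $v$ has level $|I|-\dim P$. Hence $\dim P\le|I|\le R$, which settles the case $k=0$. If $k\ge1$, the opposite vertex lies in $A'$, so $\dim P\le|I|-1$. This settles the case $k=1$. If $k\ge2$, then $I$ is disjoint from $k$ of the sets $K_c(x)$, so
\[|I|\le d-\frac{k(t+1)}2\le d-t-k+1=R-k+1.\]
Again $\dim P+k\le R$.
\end{proof}

\section{Lower Bounds}\label{lower}

Johnson and Pinto \cite{jp} obtained their lower bound by counting the paths of length three that join the ends of missing edges. We refine that count. The middle edge of such a path almost always joins two vertices of high degree. Each of these vertices must divide its $n$ directions between neighbours of high degree and neighbours of low degree.

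Let $G$ be $(Q_n,Q_m)$-semi-saturated, where $m$ is fixed. We may assume that $e(G)\le42m2^n$. Call a vertex \emph{low} if its degree in $G$ is at most $\sqrt n$, and \emph{high} otherwise. Let $h_1$ and $h_2$ be the numbers of edges of $G$ with exactly one and exactly two high endpoints.

For each edge $uv\in E(Q_n)\setminus E(G)$, fix a copy of $Q_m$ in $G+uv$ that contains it. This copy has $R$ edges opposite to $uv$ in a square, and we say that these edges \emph{serve} $uv$. Call $uv$ \emph{regular} if $u$ and $v$ are low and all $R$ serving edges have two high endpoints.

There are $O(2^n/\sqrt n)$ high vertices, and an edge with a low endpoint serves at most $\sqrt n$ edges. So all but $O(\sqrt n\,2^n)$ edges of $Q_n$ are regular. Let $n\theta(u)$ be the number of regular edges at $u$. Then $0\le\theta(u)\le1$, and the average of $\theta$ over $V(Q_n)$ is $1-o(1)$.

For a low vertex $u$ and a high $G$-neighbour $a$ of $u$, let $T(u,a)$ be the set of directions $i$ such that $\{u,u+e_i\}$ is regular and is served by $\{a,a+e_i\}$. Put $t(u,a)=|T(u,a)|/n$, so that
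\begin{equation}\label{tsum}
\sum_at(u,a)=R\,\theta(u).
\end{equation}
Let $\mathcal T$ be the set of triples $\tau=(u,a,i)$ with $i\in T(u,a)$. The map $(u,a,i)\mapsto(u+e_i,a+e_i,i)$ is an involution of $\mathcal T$. Let $nb(\tau)$ be the number of regular edges served by $\{a,a+e_i\}$. This edge arises from exactly $2nb(\tau)$ triples, so
\begin{equation}\label{htwo}
h_2\ge\sum_{\tau\in\mathcal T}\frac1{2nb(\tau)}.
\end{equation}

If $\{a,a+e_i\}$ serves its translate by $e_j$ and that translate is regular, then $a+e_j$ and $a+e_i+e_j$ are both low. On the other hand, $a+e_j$ is high for $j\in T(u,a)$, and $a+e_i+e_j$ is high for $j\in T(u+e_i,a+e_i)$. Therefore
\begin{equation}\label{tradeoff}
0<nb(\tau)\le n-|T(u,a)\cup T(u+e_i,a+e_i)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
By \eqref{tradeoff}, $0<b(\tau)\le1-t(u,a)$. So \eqref{htwo} gives
\[e(G)\ge h_1+h_2\ge\sum_{u\text{ low}}\ \sum_a\Big(1+\frac{t(u,a)}{2(1-t(u,a))}\Big).\]
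Suppose that $\theta=\theta(u)>0$ and that $u$ has $d$ high neighbours. Each $t(u,a)$ is less than $1$, so $d>R\theta$ by \eqref{tsum}. By convexity, the inner sum is at least
\[d+\frac{dR\theta}{2(d-R\theta)}.\]
As $\theta\to1$, values $d<R$ are excluded, and the expression for $d=R$ tends to infinity. Hence the minimum over the admissible integers $d$ tends to
\[\min_{k\ge1}\Big(R+k+\frac{(R+k)R}{2k}\Big)=c_m.\]
All but $o(2^n)$ vertices have $\theta(u)=1-o(1)$, so $e(G)\ge(c_m-o(1))2^n$. The last inequality in the theorem follows from $k+R^2/(2k)\ge\sqrt2R$.
\end{proof}

This also completes the proof of Corollary \ref{exact}. When $G$ has no squares, the two sets in \eqref{tradeoff} cannot overlap too much on average, and we obtain a better bound.

\begin{proof}[Proof of the lower bound in Theorem \ref{square}]
Let $m=2$ and suppose that $G$ is $Q_2$-free. Now $R=1$, so $|\mathcal T|=(1-o(1))n2^n$.

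Fix $(u,a)$, and write $T=T(u,a)$ and $T_i=T(u+e_i,a+e_i)$ for $i\in T$. For distinct $i,j\in T$, we cannot have both $j\in T_i$ and $i\in T_j$, as $G$ would then contain the square at $a$ in directions $i$ and $j$. Hence
\[\sum_{i\in T}|T\cap T_i|\le|T|+\binom{|T|}2=\frac{|T|^2+|T|}2.\]
By the involution, the sums of $|T|$ and of $|T_i|$ over all triples both equal $\sum_{(u,a)}|T(u,a)|^2$. Summing \eqref{tradeoff} therefore gives
\begin{equation}\label{bsum}
\sum_{\tau\in\mathcal T}b(\tau)\le\Big(1+\frac1{2n}\Big)|\mathcal T|-\frac{3n}2\sum_{(u,a)}t(u,a)^2.
\end{equation}

Every positive integer $d$ satisfies $(d-2)(d-3)\ge0$, that is, $1/d\ge(5-d)/6$. So if a low vertex $u$ has $d\ge1$ high neighbours, then by \eqref{tsum},
\[\sum_at(u,a)^2\ge\frac{\theta(u)^2}d\ge\frac{5\theta(u)^2-d}6.\]
All other vertices have $\theta(u)=0$. Thus $\sum_{(u,a)}t(u,a)^2\ge\big((5-o(1))2^n-h_1\big)/6$.

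Define $y>0$ by $\sum_\tau b(\tau)=yn2^n/4$. Substituting into \eqref{bsum} gives
\[h_1\ge(1+y-o(1))2^n.\]
By \eqref{htwo} and the Cauchy--Schwarz inequality,
\[h_2\ge\frac{|\mathcal T|^2}{2n\sum_\tau b(\tau)}=\frac{2-o(1)}y\,2^n.\]
Since $y+2/y\ge2\sqrt2$, we conclude that $e(G)\ge(1+2\sqrt2-o(1))2^n$.
\end{proof}

\section{Further Questions}\label{questions}

Theorem \ref{main} settles the order of both parameters for all $n$ and $m$. For $m\ge4$, however, a gap of less than $3\%$ remains in the leading constant of $\ssat(Q_n,Q_m)$. The first open case is $m=4$, where the bounds are $8.75$ and $9$.

\begin{question}
Is $\ssat(Q_n,Q_m)=(3(m-1)+o(1))2^n$ for every fixed $m\ge2$?
\end{question}

For large $m$, the argument of Section \ref{lower} is nearly tight only if a typical high vertex has about $(\sqrt2-1)n$ low neighbours. Constructions with two or three equal blocks give $n/2$ or $n/3$ instead, and both lead to the constant $3$. To do better, it seems that one would need blocks that overlap.

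For saturation we have not determined the leading constant for any $m\ge2$, nor shown that $\sat(Q_n,Q_m)/2^n$ converges.

\begin{question}
Is $\sat(Q_n,Q_2)=(\frac92+o(1))2^n$?
\end{question}

In our construction, the lateral edges form $Q_2$-free subgraphs of large subcubes with edge density $\frac12+o(1)$. Erd\H{o}s \cite{erdos} conjectured that no higher density is possible, and a matching lower bound may require progress on that conjecture.

Finally, the additive loss in passing from semi-saturation to saturation in Theorem \ref{upper} is only $O(\log m)2^n$. We do not know whether it can be bounded independently of $m$.

\begin{question}
Is there an absolute constant $C$ such that, for each $m$ and all sufficiently large $n$, we have $\sat(Q_n,Q_m)\le\ssat(Q_n,Q_m)+C2^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{cg}
S. Choi and P. Guan.
\emph{Minimum critical squarefree subgraph of a hypercube.}
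Congr. Numer. \textbf{189} (2008) 57--64.

\bibitem{survey}
B. L. Currie, J. R. Faudree, R. J. Faudree and J. R. Schmitt.
\emph{A survey of minimum saturated graphs.}
Electron. J. Combin., Dynamic Survey DS19, second edition (2021).

\bibitem{erdos}
P. Erd\H{o}s.
\emph{Some problems in graph theory, combinatorial analysis and combinatorial number theory.}
In Graph Theory and Combinatorics, B. Bollob\'as, ed., Academic Press (1984) 1--17.

\bibitem{ehm}
P. Erd\H{o}s, A. Hajnal and J. W. Moon.
\emph{A problem in graph theory.}
Amer. Math. Monthly \textbf{71} (1964) 1107--1110.

\bibitem{jlr}
S. Janson, T. \L uczak and A. Ruci\'nski.
\emph{Random Graphs.}
Wiley (2000).

\bibitem{jp}
J. R. Johnson and T. Pinto.
\emph{Saturated subgraphs of the hypercube.}
Combin. Probab. Comput. \textbf{26} (2017); arXiv:1406.1766.

\bibitem{kp}
G. A. Kabatiansky and V. I. Panchenko.
\emph{Unit sphere packings and coverings of the Hamming space.}
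Problems Inform. Transmission \textbf{24}(4) (1988) 261--272.

\bibitem{ksv}
M. Krivelevich, B. Sudakov and V. H. Vu.
\emph{Covering codes with improved density.}
IEEE Trans. Inform. Theory \textbf{49}(7) (2003) 1812--1815.

\bibitem{liu}
M. Liu.
\emph{The minimum density of binary covering codes.}
Preprint, arXiv:2612.45940.

\bibitem{mns}
N. Morrison, J. A. Noel and A. Scott.
\emph{Saturation in the hypercube and bootstrap percolation.}
Combin. Probab. Comput. \textbf{26} (2017); arXiv:1408.5488.

\bibitem{pikhurko}
O. Pikhurko.
\emph{Constructions of Tur\'an systems that are tight up to a multiplicative constant.}
Adv. Math. \textbf{464} (2025).

\end{thebibliography}
\end{document}
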